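\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,height=24cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\mc}{\mathcal}
\newcommand{\e}{\varepsilon}
\newcommand{\dinf}{\mathrm d_\infty}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cint}{\frac1{2\pi\mathrm i}\oint_{\mc C}}

\title{Supremum-norm rates for functional principal components with sharp dependence on the index and the spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

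\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ Gaussian or sub-Gaussian curves with a $\gamma$-H\"older covariance kernel are observed with errors at $p$ common points. We show that the minimax rate in the supremum norm for the $k$-th functional principal component, given a spectral gap of at least $\delta$, is
\[
\frac1\delta\,\max\bigg(\frac{p^{-\gamma}}{\delta^{1/(2\gamma+2)}},\ \Big(\frac{(\delta+1/p)\log(np)}{np}\Big)^{\frac\gamma{2\gamma+1}},\ \frac{\sqrt{\log(k+1)}}{k^{\gamma+1/2}\sqrt n}\bigg),
\]
with loss and rate truncated at one. The constants do not depend on $n,p,k,\delta$, no growth conditions are imposed, and the estimator does not need to know the gap. For fixed $k$ and $\delta$ this is the rate of Holzmann and Wilk. We also find the optimal dependence on eigenvalue and gap in their inequality which transfers uniform error bounds from kernels to eigenfunctions.
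\end{abstract}

\section{Introduction}

The functional principal components (FPCs) of a random curve are the eigenfunctions of its covariance operator. They are plotted and interpreted point by point, which calls for error bounds in the supremum norm. They are also used for dimension reduction, where their number grows with the sample size and the spectral gaps tend to zero.

Consider $n$ noisy curves on a common grid of $p$ points, with a covariance kernel of H\"older smoothness $\gamma$. For a fixed index $k$ and a fixed lower bound $\delta$ on the gap, \citet[Theorems 10 and 12]{HW} prove that the minimax rate in the supremum norm is
\begin{equation}\label{eq:anp}
a_{n,p}=\max\Big(p^{-\gamma},\ \Big(\frac{\log(np)}{np}\Big)^{\frac\gamma{2\gamma+1}},\ n^{-1/2}\Big).
\end{equation}
They combine the kernel estimator of \citet{BH} with a perturbation inequality. In terms of the gap this gives the bound $a_{n,p}/\delta^2$, and they point out that its dependence on the spectrum is not optimal.

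More is known in $L_2$. For the common grid, \citet{BPRR}, extending \citet{Bel}, obtain the upper bound $(n^{-1/2}+p^{-\gamma})/\delta$ and lower bounds which match it in $n$ and $p$. For random designs and polynomially decaying eigenvalues, \citet{YY} find the $L_2$-minimax rate for growing $k$ under growth conditions. \citet{ZWY} give upper bounds for growing $k$ also in the supremum norm, assuming polynomial decay and uniformly bounded eigenfunctions. We are not aware of matching bounds in the supremum norm when $k\to\infty$ or $\delta\to0$.

In this paper we determine the minimax rate over the Gaussian class of \citet{HW} as a function of all four parameters $n,p,k,\delta$, for every $\gamma>0$. The three terms in \eqref{eq:anp} depend on the spectrum in three different ways. The result holds right up to the point where consistent estimation becomes impossible, and hence locates that point. We also sharpen the perturbation inequality and show that the new form is optimal. It yields the correct discretization error. For the two stochastic terms it still loses a power of $\delta$, and we attain them with a bias-corrected estimator.

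Section~\ref{sec:pert} contains the perturbation inequality. Section~\ref{sec:rates} gives the lower bound, the estimator and the upper bound. All proofs are in Section~\ref{sec:proofs}.

\section{From kernel estimates to functional principal components: A sharp bound}\label{sec:pert}

\subsection{Covariance kernels and their spectra}

A kernel on $[0,1]^2$ and its integral operator on $L_2[0,1]$ are denoted by the same symbol. We write $\|\cdot\|$ for the $L_2$-norm and the operator norm, $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm, and $\|\cdot\|_\infty$ for the supremum norm of a function or kernel. Further, $(f\otimes g)(x,y)=f(x)g(y)$ and $f^{\otimes2}=f\otimes f$.

The $j$-th eigenvalue of a bounded self-adjoint operator $T$ means the Courant--Fischer value $\sup_{\dim V=j}\inf_{f\in V,\|f\|=1}\ip{Tf}f$. It is monotone in $T$, and it is $1$-Lipschitz in the operator norm (Weyl's inequality). Eigenfunctions are normalized in $L_2$. For positive eigenvalues of bounded kernels they are defined at every point by the eigen-equation. As in \citet{HW}, we compare them in the semimetric
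\[
\dinf(f,g)=\min\big(\|f-g\|_\infty,\|f+g\|_\infty\big).
\]

Let $\Gamma$ be a continuous covariance kernel with eigenvalues $\lambda_1\ge\lambda_2\ge\dots\ge0$ and eigenfunctions $\phi_j$. Its $k$-th gap is $\delta_k=\min(\lambda_{k-1}-\lambda_k,\lambda_k-\lambda_{k+1})\le\lambda_k$, where $\lambda_0=\infty$. For $s>0$ put
\[
\Lambda(s)=\sup_{x\in[0,1]}\sum_{j:\lambda_j>0}\min(\lambda_j/s,1)\,\phi_j(x)^2 .
\]
Up to a factor two this is the maximal ridge leverage score used in kernel learning \citep{Bach}. Mercer's theorem gives $\Lambda(s)\le\|\Gamma\|_\infty/s$.

For $\gamma>0$ let $r$ be the largest integer strictly below $\gamma$. The class $\mc H(\gamma,L)$ consists of the functions on $[0,1]^2$ whose partial derivatives up to order $r$ are bounded by $L$, those of order $r$ being $(\gamma-r)$-H\"older with constant $L$. Throughout, $c$ and $C$ are positive constants which depend only on $\gamma$, $L$ and the constants $\sigma_0,\sigma,K,C_0$ of Section~\ref{sec:rates}. We write $\asymp$ for equality up to such constants.

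\begin{lemma}\label{lem:spec}
Let $\Gamma\in\mc H(\gamma,L)$ be a covariance kernel and $0<s\le\max(L,1)$. Then
\[
\sum_j\min(\lambda_j/s,1)\le\Lambda(s)\le Cs^{-1/(\gamma+1)} .
\]
In particular, $\lambda_k\le Ck^{-\gamma-1}$ for all $k$.
\end{lemma}

\subsection{An optimal perturbation bound in supremum norm}

\begin{theorem}\label{thm:pert}
Let $\Gamma$ be a continuous covariance kernel with $\delta_k>0$, and let $\hat\Gamma$ be a bounded symmetric kernel with
$\epsilon=\sup_x\|(\hat\Gamma-\Gamma)(x,\cdot)\|\le\delta_k/4$.
Then the $k$-th eigenfunction $\hat\phi_k$ of $\hat\Gamma$, with sign such that $\ip{\hat\phi_k}{\phi_k}\ge0$, satisfies
\[
\|\hat\phi_k-\phi_k\|_\infty\le7\,\sqrt{\Lambda(\lambda_k)}\ \frac{\epsilon}{\delta_k}.
\]
If $\Gamma\in\mc H(\gamma,L)$, the right-hand side is at most $C\,\|\hat\Gamma-\Gamma\|_\infty\,\delta_k^{-1}\lambda_k^{-1/(2\gamma+2)}$.
\end{theorem}

The last bound is attained for every combination of index, eigenvalue and gap.

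\begin{proposition}\label{prop:sharp}
There is a $c_0=c_0(\gamma,L)>0$ such that for all $k\ge1$ and $0<\epsilon\le\delta\le\lambda\le c_0k^{-\gamma-1}$ there are covariance kernels $\Gamma,\hat\Gamma\in\mc H(\gamma,L)$ with $\lambda_k=\lambda$, $\delta_k=\delta$, $\|\hat\Gamma-\Gamma\|_\infty\le C\epsilon$ and
\[
\dinf(\hat\phi_k,\phi_k)\ge c\,\epsilon\,\delta^{-1}\lambda^{-1/(2\gamma+2)}.
\]
\end{proposition}

\begin{remark}[Comparison]
In \citet[Proposition 1]{HW} the kernel error is multiplied by a factor of order $\delta_k^{-1}\lambda_k^{-1}$. Theorem~\ref{thm:pert} gives $\delta_k^{-1}\lambda_k^{-1/2}$ without any smoothness. We start from the eigen-equation, as do those authors and \citet{LH}, but then treat each spectral coordinate separately.

The theorem applies to every kernel estimator. In particular, consider the estimator and the class of \citet[Theorem 12]{HW}, which requires only fourth moments and smoothness off the diagonal. Its kernels lie in $\mc H(\min(\gamma,1),CL)$. Hence, if $a_{n,p}=o(\delta)$, the rate $a_{n,p}\,\delta^{-2}$ improves to $a_{n,p}\,\delta^{-1-1/(2\min(\gamma,1)+2)}$.
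\end{remark}

\section{Optimal rates for all indices and spectral gaps}\label{sec:rates}

\subsection{The model}

For $n,p\ge2$ and fixed points $0\le x_1<\dots<x_p\le1$ we observe
\begin{equation}\label{eq:model}
Y_{i,j}=\mu(x_j)+Z_i(x_j)+\e_{i,j},\qquad i=1,\dots,n,\quad j=1,\dots,p .
\end{equation}
The mean $\mu$ is arbitrary and unknown. The $Z_i$ are independent copies of a centered process $Z$ with covariance kernel $\Gamma$, and are independent of the errors. Let $\mc P_{\mc G}(k,\delta)$ be the class of Gaussian $Z$ with $\Gamma\in\mc H(\gamma,L)$ and $\delta_k\ge\delta$. This is the class of \citet[Theorem 10]{HW}. By Lemma~\ref{lem:spec} it is empty unless $\delta\le Ck^{-\gamma-1}$. Define $R(\delta)=R_{n,p}(k,\delta)=\max(R_1,R_2,R_3)$ by
\begin{equation}\label{eq:R}
R_1=\frac{p^{-\gamma}}{\delta^{1+1/(2\gamma+2)}},\qquad
R_2=\frac1\delta\Big(\frac{(\delta+1/p)\log(np)}{np}\Big)^{\frac\gamma{2\gamma+1}},\qquad
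R_3=\frac{\sqrt{\log(k+1)}}{\delta\,k^{\gamma+1/2}\sqrt n}.
\end{equation}

\subsection{Lower bounds}

\begin{theorem}\label{thm:lower}
In \eqref{eq:model} let $\mu=0$ and let the errors be i.i.d.\ $\mc N(0,\sigma_0^2)$ with $\sigma_0>0$. There is a $c_0=c_0(\gamma,L)>0$ such that for every design, all $n,p\ge2$, $k\ge1$ and $0<\delta\le c_0k^{-\gamma-1}$,
\[
\inf_{\hat\phi}\ \sup_{Z\in\mc P_{\mc G}(k,\delta)}\Prob\Big(\dinf(\hat\phi,\phi_k)\ge c\,\min\big(R_{n,p}(k,\delta),1\big)\Big)\ge\frac14 ,
\]
where $\hat\phi$ ranges over all estimators.
\end{theorem}

\begin{remark}[On the constructions]
For $R_2$ we use rank-one bump alternatives as in \citet{BH} and \citet{HW}. For $R_3$ we use rotations as in \citet{Bel} and \citet{BPRR}, here towards $k+1$ different localized eigenfunctions. For $R_1$ the eigenfunction is a mixture of a wide bump and a narrow spike. Changing the variance of the wide bump between the design points changes the mixing weights, and the spike magnifies this change by $\delta^{-1/(2\gamma+2)}$. The upper bound of \citet{BPRR} shows that this factor is absent in $L_2$.
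\end{remark}

\subsection{Upper bounds}\label{sec:upper}

Call a centered random variable $U$ \emph{$K$-sub-Gaussian} if $\|U\|_{\psi_2}\le K(\E U^2)^{1/2}$. Gaussian variables have this property with $K=2$.

\begin{assumption}[Distributions]\label{ass:dist}
All finite linear combinations of values of $Z$ are $K$-sub-Gaussian. The vectors $(\e_{i,1},\dots,\e_{i,p})$ are i.i.d. Their coordinates are independent, centered and $K$-sub-Gaussian, with unknown and possibly unequal variances at most $\sigma^2$.
\end{assumption}

\begin{assumption}[Design]\label{ass:des}
With $x_0=0$ and $x_{p+1}=1$ we have $\max_{0\le j\le p}(x_{j+1}-x_j)\le C_0/p$.
\end{assumption}

Let $V_a$ be the space of functions which are polynomials of degree at most $r$ on each dyadic cell of length $2^{-a}$. Let $\Pi_a$ be the orthogonal projection onto $V_a$, and $Q_a=\Pi_a-\Pi_{a-1}$. The estimator is built in four stages.

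\medskip\noindent\textit{Raw covariances.} Let $J$ be the largest integer with $2^{-J}\ge8(r+1)C_0/p$. Divide each cell of length $2^{-J}$ into $4(r+1)$ equal pieces, and choose a design point in the interior of every second piece. Polynomial interpolation at $r+1$ of these points in each cell defines a map $S$ into $V_J$. The other $r+1$ points define a map $S'$. For $i\le n'=\lfloor n/2\rfloor$ let $X_i$ and $X_i'$ be the images of $(Y_{2i,\cdot}-Y_{2i-1,\cdot})/\sqrt2$ under $S$ and $S'$. The \emph{raw covariance} of a block of indices is the average of $(X_i\otimes X_i'+X_i'\otimes X_i)/2$ over the block.

\medskip\noindent\textit{Pilot estimate.} Let $\hat G$ be the raw covariance of the first $\lfloor n'/2\rfloor$ indices. Let $\mc D$ be the set of numbers $\delta=2^{-j}k^{-\gamma-1}$, $j\ge0$, with $R(\delta)\le1$. For $\delta\in\mc D$ put
\[
H(\delta)=\max\{a\le J:\ 2^{-a\gamma}\ge\delta R(\delta)\},\qquad \tilde G_\delta=\Pi_{H(\delta)}\hat G\,\Pi_{H(\delta)}.
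\]
Let $\hat\delta$ be the largest $\delta\in\mc D$ for which the $k$-th gap of $\tilde G_\delta$ is at least $2\delta$. Write $H=H(\hat\delta)$ and $\tilde G=\tilde G_{\hat\delta}$, and let $\tilde\lambda$ and $w$ be the $k$-th eigenvalue and eigenfunction of $\tilde G$. Let $\mc C$ be the complex circle with center $\tilde\lambda$ and radius $\hat\delta/2$, and set
\[
b=\min\{a\ge1:\ 2^{-a(\gamma+1)}\le\tilde\lambda\},\qquad u=\big\lceil\log_2\big(\tilde\lambda^2(1+p\hat\delta)/\hat\delta^2\big)\big\rceil .
\]

\noindent\textit{Resolvent recursion.} From the remaining indices form disjoint blocks of sizes $n_i=\lfloor n'(2^{-i}+1/b)/8\rfloor$, $i=0,\dots,b$, with raw covariances $\hat G_i$. These sizes add up to at most $n'/2$. For $t\in\mathbb C$ let
\[
D_t=\sum_{j\ge0}t^jE_j,\qquad E_0=\Pi_{\min(H+u,J)},\qquad E_j=Q_{H+u+j}\,1_{\{H+u+j\le J\}}\quad(j\ge1).
\]
For $z\in\mc C$ put $A=(z-\tilde G)^{-1}$, and define $v_i=v_i(z,t)$ by
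\begin{equation}\label{eq:rec}
v_{b+1}=Aw,\qquad v_i=Aw+A\big(D_t\hat G_iD_t-\tilde G\big)v_{i+1},\quad i=b,\dots,1 .
\end{equation}
Then
\[
y_0(t)=\cint v_1\,\mathrm dz\qquad\text{and}\qquad y_1(t)=\cint z^{-1}D_t\hat G_0D_t\,v_1\,\mathrm dz
\]
are polynomials in $t$. Their coefficients are real functions, since $\mc C$ is symmetric about the real axis.

\medskip\noindent\textit{Truncation.} For a power series $F(t)=\sum_jF_jt^j$ let $\mc T_mF=F_0+\dots+F_m$. With $m_a=\max(0,\lceil3(H-a)/2\rceil-2u)$ define
\begin{equation}\label{eq:est}
\hat y=\Pi_b\mc T_{m_b}y_0+\sum_{a=b+1}^HQ_a\mc T_{m_a}y_1,\qquad \hat s=\ip{\mc T_{m_b}y_0}w,\qquad
\hat\phi_{k;n,p}=\frac{\hat y}{\sqrt{\max(\hat s,1/4)}} .
\end{equation}
If $J<0$, if $\hat\delta$ does not exist, if $b>H$, or if a block is empty, put $\hat\phi_{k;n,p}=0$. Apart from the data and the design, the estimator depends only on $k$, $\gamma$ and $C_0$.

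\begin{theorem}\label{thm:upper}
Consider \eqref{eq:model} under Assumptions \ref{ass:dist} and \ref{ass:des}. For all $n,p\ge2$, $k\ge1$ and every $\Gamma\in\mc H(\gamma,L)$ with $\delta_k>0$,
\[
\E\min\big(\dinf(\hat\phi_{k;n,p},\phi_k),1\big)\le C\,R_{n,p}(k,\delta_k).
\]
Consequently, for i.i.d.\ $\mc N(0,\sigma_0^2)$ errors and all $0<\delta\le c_0k^{-\gamma-1}$, with $c_0$ from Theorem~\ref{thm:lower},
\begin{equation}\label{eq:minimax}
\inf_{\hat\phi}\ \sup_{Z\in\mc P_{\mc G}(k,\delta)}\E\min\big(\dinf(\hat\phi,\phi_k),1\big)\asymp\min\big(R_{n,p}(k,\delta),1\big).
\end{equation}
\end{theorem}

\begin{remark}[Consequences]
Along any sequence of parameters in this range, uniformly consistent estimation is possible if and only if $R_{n,p}(k,\delta)\to0$. For example, for $\gamma=1$ and $\delta=c_0k^{-2}$ the rate is the minimum of one and
\[
\max\bigg(\frac{k^{5/2}}p,\ \Big(\frac{k^4\log(np)}{np}\Big)^{1/3},\ \sqrt{\frac{k\log(k+1)}n}\bigg).
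\]
On a sufficiently dense grid the exact condition is thus $k\log(k+1)=o(n)$, whereas $a_{n,p}/\delta^2\to0$ requires $k^8=o(n)$. For fixed $k$ and $\delta$ the middle term exceeds the others by at most a logarithmic factor. For growing $k$ it can dominate by a power, as it does here for $n=k^2$ and $p=k^3$.
\end{remark}

\begin{remark}[On the proof]
Eigenfunctions may have spikes of height $\lambda_k^{-1/(2\gamma+2)}$, which magnify every systematic error. The recursion \eqref{eq:rec} therefore estimates a Neumann series for the resolvent term by term without bias, using fresh data in each factor. Such expansions around a pilot are used by \citet{KLi} and \citet{CK}. For other bias corrections of principal components see \citet{KLN} and \citet{LCPC}.

The smoothing bias must be reduced as well, but at the required resolution the recursion can be unstable. The map $\mc T_m$ retains only those products in which the resolution levels beyond $H+u$ add up to at most $m$. This is a version, for all orders at once, of the hyperbolic truncation of \citet{RLTV}. We bound its random error on a circle $|t|<1$ and its bias on a circle $|t|>1$. The weighted operator norm in the proof comes from relative perturbation theory \citep{JW,Wahl}.
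\end{remark}

\begin{remark}[Scope]
Theorem~\ref{thm:upper} assumes sub-Gaussian curves and smoothness on the whole square. For the larger class of \citet[Theorem 12]{HW} we only have the improvement given by Theorem~\ref{thm:pert}. Also, \eqref{eq:minimax} is a worst case over all spectra compatible with $k$ and $\delta$, and particular spectra may allow faster rates.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Lemma \ref{lem:spec} and Theorem \ref{thm:pert}}

The kernel $\Pi_a(x,y)$ is bounded by $C2^a$ and vanishes unless $x$ and $y$ lie in the same cell. The nodes of $S$ and $S'$ within a cell are $c2^{-J}$-separated, so their Lagrange polynomials are bounded by $C$. Let $U$ be $1-\Pi_a$ or $Q_a$, or let $a=J$ and $U$ be $1-S$ or $1-S'$. Then $U$ acts separately on cells of length at most $2^{1-a}$, is bounded in the supremum norm, and annihilates polynomials of degree at most $r$. For $\Gamma\in\mc H(\gamma,L)$, Taylor's formula in the first variable gives
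\begin{equation}\label{eq:approx}
\|(U\otimes1)\Gamma\|_\infty\le C2^{-a\gamma},\qquad \E\,(UZ)(x)^2=\big((U\otimes U)\Gamma\big)(x,x)\le C2^{-a\gamma}.
\end{equation}
Integrals of $Z$ are understood in quadratic mean.

\begin{proof}[Proof of Lemma \ref{lem:spec}]
Let $a\ge0$ be minimal with $2^{-a(\gamma+1)}\le s$. By Mercer's theorem, Bessel's inequality and \eqref{eq:approx},
\[
\sum_j\min(\lambda_j/s,1)\phi_j(x)^2\le\frac2s\sum_j\lambda_j\big(\phi_j-\Pi_a\phi_j\big)(x)^2+2\|\Pi_a(x,\cdot)\|^2\le C\Big(\frac{2^{-a\gamma}}s+2^a\Big).
\]
This is at most $Cs^{-1/(\gamma+1)}$. Integration over $x$ gives the first inequality of the lemma. If $\lambda_k>0$, the choice $s=\lambda_k\le L$ gives $k\le C\lambda_k^{-1/(\gamma+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pert}]
Drop the index $k$, and write $\Delta=\hat\Gamma-\Gamma$ and $\Lambda=\Lambda(\lambda)$. Note that $1\le\|\phi\|_\infty\le\sqrt\Lambda$. Weyl's inequality gives $|\hat\lambda-\lambda|\le\epsilon\le\delta/4$, so $\hat\lambda\ge3\lambda/4$. By the two eigen-equations,
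\begin{equation}\label{eq:eig}
\hat\lambda(\hat\phi-\phi)=\Delta\hat\phi+(\lambda-\hat\lambda)\phi+\lambda\big(\ip{\hat\phi}\phi-1\big)\phi+\sum_{j\ne k}\lambda_j\ip{\hat\phi}{\phi_j}\phi_j
\end{equation}
at every point. The first two terms are each bounded by $\epsilon\sqrt\Lambda$.

Complete the $\phi_j$ by a basis of the null space. For $j\ne k$ we have $\ip{\hat\phi}{\phi_j}=\ip{\Delta\hat\phi}{\phi_j}/(\hat\lambda-\lambda_j)$ and $|\hat\lambda-\lambda_j|\ge\frac34|\lambda-\lambda_j|$. Hence
\[
0\le1-\ip{\hat\phi}\phi\le\sum_{j\ne k}\ip{\hat\phi}{\phi_j}^2\le\Big(\frac{4\epsilon}{3\delta}\Big)^2\le\frac{4\epsilon}{9\delta}.
\]
Moreover, $\lambda_j/|\lambda-\lambda_j|\le2\min(\lambda_j,\lambda)/\delta$ and $\sum_j\min(\lambda_j,\lambda)^2\phi_j(x)^2\le\lambda^2\Lambda$. By the Cauchy--Schwarz inequality, the sum in \eqref{eq:eig} is bounded by $\frac83\lambda\sqrt\Lambda\,\epsilon/\delta$. Since $\delta\le\lambda$ and $\frac43(2+\frac49+\frac83)<7$, the first claim follows. Lemma~\ref{lem:spec} gives the second.
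\end{proof}

\subsection{Proofs of Proposition \ref{prop:sharp} and Theorem \ref{thm:lower}}

Fix $\varphi\in C^\infty(\mathbb R)$, positive on $(0,1)$ and zero elsewhere, with $\|\varphi\|=1$. For $I=[x,x+s]$ let $\varphi_I=\varphi((\cdot-x)/s)$ and $e_I=s^{-1/2}\varphi_I$. All H\"older norms below are bounded by the following consequence of the mean value theorem. If $s\le1$ and the partial derivatives of each order $j\le r+1$ of a kernel are bounded by $\beta s^{-j}$, then its H\"older norm is at most $C\beta s^{-\gamma}$.

\medskip\noindent\textit{Reduction to the first eigenfunction.} Divide $[0,1/4]$ into equal intervals $I_1,\dots,I_k$, and put $\Gamma^\circ=\theta\sum_{j<k}e_{I_j}^{\otimes2}$. Here $\theta=c_2k^{-\gamma-1}$, with $c_2$ so small that $\Gamma^\circ\in\mc H(\gamma,L/2)$. Call a covariance kernel \emph{admissible} if it lies in $\mc H(\gamma,L/2)$, is supported in $[1/4,1]^2$, and has operator norm at most $\theta/2$.

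Adding $\Gamma^\circ$ to an admissible kernel gives a kernel in $\mc H(\gamma,L)$, and turns the first eigenvalue, eigenfunction and gap into the $k$-th. It adds the same independent Gaussian process under every hypothesis, so it does not increase Kullback--Leibler divergences. It therefore suffices to construct admissible kernels and to consider their first eigenfunctions. We take $c_0\le1$ as small as admissibility requires.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $f=e_{[1/2,1]}$ and $e=e_I$, where $I\subset[1/4,1/2]$ has length $(\lambda/c_3)^{1/(\gamma+1)}$. For $0<\tau\le\lambda$ let
\begin{equation}\label{eq:two}
\Gamma_0=(\lambda-\tau/2)\,(e^{\otimes2}+f^{\otimes2})+(\tau/2)\,(e\otimes f+f\otimes e).
\end{equation}
For small $c_3$ this kernel lies in $\mc H(\gamma,L/4)$. Its first eigenvalue is $\lambda$, with gap $\tau$ and eigenfunction $\phi=(e+f)/\sqrt2$.

Let $\Delta$ be a continuous symmetric kernel supported in $[1/2,1]^2$ with $\epsilon=\ip{\Delta f}f\in(0,\tau]$. Let $(\lambda',\psi)$ be the first eigenpair of $\Gamma_0+\Delta$. Testing with $\phi$ shows that $\lambda'\ge\lambda+\epsilon/2$. The inner product of the eigen-equation with $e$ gives
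\[
\ip\psi f=\big(1+2(\lambda'-\lambda)/\tau\big)\ip\psi e .
\]
Hence $1\ge\ip\psi e^2+\ip\psi f^2\ge2(1+\epsilon/\tau)\ip\psi e^2$, and so $2^{-1/2}-|\ip\psi e|\ge\epsilon/(6\tau)$. As $\ip\phi e=2^{-1/2}$ and $\int|e|\le|I|^{1/2}$, we obtain
\begin{equation}\label{eq:twodist}
\dinf(\psi,\phi)\ge\frac{\epsilon}{6\tau|I|^{1/2}}\ge c\,\frac\epsilon\tau\,\lambda^{-1/(2\gamma+2)}.
\end{equation}
Now take $\tau=\delta$ and $\Delta=\epsilon f^{\otimes2}$. Both kernels are then admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We treat the three terms separately. For $R_2$ and $R_3$ we use \citet[Theorem 2.5]{Tsy} in the following form. Suppose that $M\ge2$, that the parameters of $P_0,\dots,P_M$ are pairwise at distance at least $2s$, and that $\KL(P_l,P_0)\le(\log M)/16$ for all $l$. Then every estimator has error at least $s$ with probability at least $1/4$ under some $P_l$.

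\medskip\noindent\textit{The term $R_1$.} Take \eqref{eq:two} with $\lambda=3\delta$ and $\tau=2\delta$, that is, $\Gamma_0=\delta\big((e+f)^{\otimes2}+e^{\otimes2}+f^{\otimes2}\big)$. Divide $[5/8,7/8]$ into $2p$ equal intervals. At least $p$ of them have no design point in their interior. Let $g$ be the sum of the corresponding functions $\varphi_I$. Then $g$ vanishes on the design, and $\ip fg\ge c$. Put
\[
\Delta=\delta\big((f+\eta g)^{\otimes2}-f^{\otimes2}\big),\qquad\eta=c_4\min(p^{-\gamma}/\delta,1).
\]
The H\"older norm of $\Delta$ is at most $C\delta\eta p^\gamma\le Cc_4$, and $\|\Delta\|\le Cc_4\delta$. For small $c_4$, the covariance kernels $\Gamma_0$ and $\Gamma_0+\Delta$ are thus admissible with gap at least $\delta$, and $c\delta\eta\le\ip{\Delta f}f\le\tau$. By \eqref{eq:twodist} their eigenfunctions are at distance at least $c\eta\delta^{-1/(2\gamma+2)}\ge c\min(R_1,1)$. The data have the same law under both kernels. So under one of them the error is at least half this distance with probability at least $1/2$.

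\medskip\noindent\textit{The term $R_2$.} Define $h\le1$ by $h^\gamma=\delta\min(R_2,1)$, and let $M=\lceil2/h\rceil$. Then
\begin{equation}\label{eq:h}
h^{2\gamma+1}\le\frac{(\delta+1/p)\log(np)}{np},\qquad M^{2\gamma+1}\ge\frac{np}{\log(np)}\ge\sqrt{np}.
\end{equation}
Divide $[1/2,1]$ into $2M$ equal intervals. Choose $M$ of them with at most $p/M$ design points in their interior, and let $g_1,\dots,g_M$ be the corresponding functions $\varphi_I$. With $g_0=0$ and $f=e_{[1/4,1/2]}$ put
\[
\Gamma_l=\delta\,(f+\eta g_l)^{\otimes2},\qquad\eta=c_5h^\gamma/\delta=c_5\min(R_2,1),\qquad l=0,\dots,M .
\]
The H\"older norms are at most $C(\delta+c_5)$, and the only non-zero eigenvalue lies in $[\delta,2\delta]$. For small $c_5$ the kernels are thus admissible with gap at least $\delta$. Since the supports are disjoint, the eigenfunctions are pairwise at distance at least $\eta/\sqrt2$.

Let $\mathbf f,\mathbf g\in\mathbb R^p$ collect the values of $\sqrt\delta f/\sigma_0$ and $\sqrt\delta\eta g_l/\sigma_0$ on the design. These vectors are orthogonal, $|\mathbf g|^2\le C\delta\eta^2ph$, and $|\mathbf f|^2+|\mathbf g|^2\le C\delta p$. The formula for the divergence of normal laws and the inequality $\log(1+x)\ge x/(1+x)$ give
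\[
\KL(P_l,P_0)=\frac n2\Big(|\mathbf g|^2-\log\Big(1+\frac{|\mathbf g|^2}{1+|\mathbf f|^2}\Big)\Big)
\le\frac n2\,|\mathbf g|^2\,\frac{|\mathbf f|^2+|\mathbf g|^2}{1+|\mathbf f|^2+|\mathbf g|^2}
\le Cc_5^2\,\frac{nph^{2\gamma+1}}{\delta+1/p}.
\]
By \eqref{eq:h} this is at most $(\log M)/16$ for small $c_5$.

\medskip\noindent\textit{The term $R_3$.} Let $M=k+1$, and let $e_0,\dots,e_M$ be the functions $e_I$ for a partition of $[1/2,1]$ into $M+1$ equal intervals. Let $\lambda=c_6k^{-\gamma-1}$ and $\sin\alpha=\min\big(1,\frac\lambda{4\delta}\sqrt{(\log M)/n}\big)$. Put $f_0=e_0$, $f_l=e_0\cos\alpha+e_l\sin\alpha$ for $l\ge1$, and
\[
\Gamma_l=(\lambda-\delta)\sum_{j=0}^Me_j^{\otimes2}+\delta f_l^{\otimes2}.
\]
For small $c_6$ and $c_0\le c_6/2$ these kernels are admissible, with first eigenfunction $f_l$ and gap $\delta$. The $f_l$ are pairwise at distance at least $\sqrt k\sin\alpha\ge c\min(R_3,1)$. By the data processing inequality, $\KL(P_l,P_0)$ is at most the divergence for the coefficients $\ip{Z_i}{e_j}$. The latter equals
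\[
\frac{n\,\delta^2\sin^2\alpha}{2\lambda(\lambda-\delta)}\le\frac{\log M}{16}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

We use two standard inequalities. First, let $U_1,\dots,U_m$ be i.i.d.\ centered vectors in a Euclidean space, with covariance $\Sigma_U$ and with $K'$-sub-Gaussian linear functionals. Then
\begin{equation}\label{eq:KL}
\E\Big\|\frac1m\sum_iU_i^{\otimes2}-\Sigma_U\Big\|\le C(K')\Big(\sqrt{\frac{\|\Sigma_U\|\tr\Sigma_U}m}+\frac{\tr\Sigma_U}m\Big);
\end{equation}
see \citet{KLo} and \citet[Theorem 9.2.4]{Ver}. Second, consider $M\ge2$ averages, each of $m$ independent centered variables with $\psi_1$-norm at most one. By Bernstein's inequality \citep[Theorem 2.8.1]{Ver} and a union bound, the expected maximum of their absolute values is at most $C(\sqrt{(\log M)/m}+(\log M)/m)$.

\medskip\noindent\textit{Step 1: Elementary inequalities.}
Let $\delta^*$ be the largest number $2^{-j}k^{-\gamma-1}$, $j\ge0$, which does not exceed $\delta_k/3$. By Lemma~\ref{lem:spec}, $\delta^*\ge c\delta_k$. The function $\delta^{3/2}R(\delta)$ increases and $\delta^{1/2}R(\delta)$ decreases. Hence
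\begin{equation}\label{eq:sumR}
\sum_{\delta\in\mc D,\ \delta\ge\delta^*}R(\delta)\le CR(\delta^*)\le CR(\delta_k).
\end{equation}
As the loss is bounded by one, we may assume that $R(\delta^*)\le c_1$ for a small constant $c_1\le1/2$. The constants $C$ in Steps 1--5 do not depend on $c_1$. Since $R(\delta^*)\ge\max(p^{-\gamma},\sqrt{k(\log2)/n})$, we have $k\le n$, and $n$ and $p$ are as large as we wish. In particular $J\ge0$ and $2^J\asymp p$.

In Steps 1 and 2 we fix $\delta\in\mc D$ with $\delta\ge\delta^*$, and write $R=R(\delta)\le c_1$, $H=H(\delta)$ and
\[
\lambda=\max(\lambda_k,\delta),\qquad\ell=\lambda^{1/(\gamma+1)}\le C/k,\qquad\nu=\frac{\lambda+1/p}\delta\ge1,\qquad\zeta=\frac{1+p\delta}{(p\delta)^2}.
\]
From $p^{-\gamma}\le\delta R$, from $\delta R\ge cn^{-\gamma-1}$, and from $\lambda\ge\delta$, respectively, we get
\begin{equation}\label{eq:e1}
\delta R\le2^{-H\gamma}\le C\delta R,\qquad H\le C\log n,\qquad\nu\le\zeta\,p\lambda .
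\end{equation}
We also have
\begin{equation}\label{eq:e2}
\frac{\zeta\,2^H\log(np)}n\le CR^2,\qquad\frac{\nu^2\log(2+1/\ell)}{n\,\ell}\le CR^2 .
\end{equation}
Indeed, $R\ge R_2$ gives $\delta^2\zeta\log(np)/n\le(\delta R)^{(2\gamma+1)/\gamma}\le2^{-H(2\gamma+1)}$, and the first bound follows from \eqref{eq:e1}. For the second, use $\nu^2\le2\lambda^2/\delta^2+2\zeta$. The term with $\lambda^2/\delta^2$ contributes at most $CR_3^2$, because $\ell^{2\gamma+1}\log(2+1/\ell)$ increases in $\ell$ and $\ell\le C/k$. The term with $\zeta$ is covered by the first bound, because $2^{-H\gamma}\le C\lambda\le C\ell^\gamma$.

\medskip\noindent\textit{Step 2: Variances and the pilot estimate.}
Let $B=(|\Gamma-\lambda_k|+\delta)^{1/2}$, and write $\|T\|_B=\|B^{-1}TB^{-1}\|\le\|T\|/\delta$. We have $\lambda_j/(|\lambda_j-\lambda_k|+\delta)\le\min(\lambda_j,\lambda)/\delta$. Let $P$ be the spectral projection of $\Gamma$ for the eigenvalues above $\lambda/2$. Then Lemma~\ref{lem:spec} gives
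\begin{equation}\label{eq:B}
\|\Gamma\|_B\le\frac\lambda\delta,\qquad\tr(B^{-1}\Gamma B^{-1})\le\frac{C\lambda}{\delta\ell},\qquad B^{-2}\preceq\frac P\delta+\frac2\lambda,\qquad\operatorname{rank}P\le\frac C\ell .
\end{equation}

Write a generic pair as $X=S(Z+\e)$ and $X'=S'(Z+\e)$. Here $Z$ and $\e$ now denote the normalized differences, which have the same covariances as before. By independence, all real linear functionals of $(X,X')$ are $CK$-sub-Gaussian. Since $S$ and $S'$ use disjoint nodes, every raw covariance has expectation $G=\frac12(S\otimes S'+S'\otimes S)\Gamma$. By \eqref{eq:approx},
\begin{equation}\label{eq:G}
\|G-\Gamma\|_\infty\le Cp^{-\gamma}.
\end{equation}

Let $D=\Pi_H$, or let $D=D_t$ with $|t|\le1$ and any integer $u\ge0$. Decompose $DX=Z+W+DS\e$. In the two cases,
\[
W=\Pi_H(S-1)Z+(\Pi_H-1)Z\qquad\text{or}\qquad W=(S-1)Z+\sum_{j\ge1}(t^j-1)\big(E_jZ+E_j(S-1)Z\big).
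\]
By \eqref{eq:approx} the $j$-th summand has standard deviation at most $C2^{-(H+j)\gamma/2}$ at each point. Hence $\E|W(x)|^2\le C2^{-H\gamma}$ in both cases. Also $\E|\ip{S\e}v|^2\le C\|v\|^2/p$, because each Lagrange polynomial is bounded and lives on one cell. The same holds for $X'$.

We work in complex $L_2$ from now on. The above shows that
\begin{equation}\label{eq:N}
\E|\ip{DX}v|^2+\E|\ip{DX'}v|^2\le N(v)^2:=\ip{\Sigma v}v,\qquad\Sigma=C\big(\Gamma+\Gamma'+p^{-1}D^*D\big).
\end{equation}
Here $\Gamma'$ is the sum of the covariance kernels of the real and imaginary parts of $W$ and of its analogue for $X'$. Thus $\|\Gamma'\|_\infty\le C2^{-H\gamma}$. The operator $\Sigma$ is real, so $N(\bar v)=N(v)$.

Put $\Sigma_B=B^{-1}\Sigma B^{-1}$. The operator $B^{-1}\Gamma'B^{-1}$ has trace at most $C$. The operator $B^{-1}D^*DB^{-1}$ has the same non-zero eigenvalues as $DB^{-2}D^*$, and $\|D\|\le1$. Therefore \eqref{eq:B} yields
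\begin{equation}\label{eq:Sigma}
\|\Sigma_B\|\le C\nu,\qquad\tr\Sigma_B\le C\Big(\frac\nu\ell+\frac{\tr D^*D}{p\lambda}\Big),\qquad\|\Sigma_B\|_{\HS}^2\le C\Big(\frac{\nu^2}\ell+\frac{\|D^*D\|_{\HS}^2}{(p\lambda)^2}\Big).
\end{equation}

Now take $D=\Pi_H$. By \eqref{eq:e1} and \eqref{eq:e2}, $\nu\tr\Sigma_B/n\le C(\nu^2/\ell+\zeta2^H)/n\le CR^2$. The operator $B^{-1}\tilde G_\delta B^{-1}$ is the difference of the empirical second moments of the two vectors $B^{-1}\Pi_H(X\pm X')/2$, whose covariances are dominated by $\Sigma_B$. We apply \eqref{eq:KL} to both. Since also $\|\Pi_HG\Pi_H-\Gamma\|_\infty\le C2^{-H\gamma}\le C\delta R$, we obtain
\begin{equation}\label{eq:pilot}
\E\kappa_\delta\le CR(\delta),\qquad\text{where}\quad\kappa_\delta=\|\tilde G_\delta-\Gamma\|_B .
\end{equation}

\medskip\noindent\textit{Step 3: The selected gap and the resolvents.}
Let $\kappa$ be the sum of the $\kappa_\delta$ over all $\delta\in\mc D$ with $\delta\ge\delta^*$. By \eqref{eq:sumR} and \eqref{eq:pilot}, $\E\kappa\le CR(\delta_k)$. We condition on the pilot block and assume that $\kappa\le1/100$. All expectations from here on are conditional. By Markov's inequality it suffices to prove
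\begin{equation}\label{eq:goal}
\E\,\dinf(\hat\phi_{k;n,p},\phi_k)\le C\big(\kappa+R(\delta^*)\big).
\end{equation}

For each $\delta\ge\delta^*$ in $\mc D$ we have $\Gamma-\kappa B^2\preceq\tilde G_\delta\preceq\Gamma+\kappa B^2$, and both bounds are increasing functions of $\Gamma$. So the $j$-th eigenvalue of $\tilde G_\delta$ is within $\kappa(|\lambda_j-\lambda_k|+\delta)$ of $\lambda_j$, and its $k$-th gap is within $\kappa(\delta_k+2\delta)$ of $\delta_k$. Thus $\delta^*$ passes the selection rule, and no $\delta>\delta_k$ does. This shows that $\delta^*\le\hat\delta\le\delta_k$.

We now use the notation of Steps 1 and 2 with $\delta=\hat\delta$. Then $\lambda=\lambda_k$, $|\tilde\lambda-\lambda|\le\delta/100$, and
\begin{equation}\label{eq:bu}
2^{-b}\asymp\ell,\qquad2^u\asymp\zeta\,(p\lambda)^2,\qquad\nu^2\le C\zeta\,2^u,
\end{equation}
the last by \eqref{eq:e1}. Since $2^{-H\gamma}\le CR\,2^{-b(\gamma+1)}$, for small $c_1$ we have $b\le H\le C\log n$. Hence $n_i\ge cn\max(2^{-i},1/b)\ge cH$ for all $i$, and the estimator is given by \eqref{eq:est}.

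Put $\rho_0=2^{-3/10}$, $\rho_1=2^{3\gamma/8}$ and $G_t=D_tGD_t$, so that $G_1=G$. For $(j,j')\ne(0,0)$, \eqref{eq:approx} and \eqref{eq:G} give $\|E_jGE_{j'}\|_\infty\le C2^{-\gamma(H+u+\max(j,j'))}$. We insert this into $G_t-G=\sum_{j,j'}(t^{j+j'}-1)E_jGE_{j'}$. As $\rho_1^2<2^\gamma$, we get for $|t|\le\rho_1$
\begin{equation}\label{eq:Gt}
\|G_t-G\|_\infty\le C\delta R\,2^{-\gamma u},\qquad\|G_t-\Gamma\|_\infty\le C\delta R .
\end{equation}
In particular $\|G_t-\Gamma\|_B\le1/100$ for small $c_1$.

For $z\in\mc C$ we have $0.49\,\delta\le|z-\lambda|\le0.51\,\delta$. Hence $|z|\ge0.49\,\lambda$, and $|z-x|\ge(|x-\lambda|+\delta)/5$ for every $x$ in the spectrum of $\Gamma$. The latter means that $\|B(z-\Gamma)^{-1}B\|\le5$. A Neumann series then gives
\begin{equation}\label{eq:res}
\|BAB\|\le6,\qquad\|B(z-G_t)^{-1}B\|\le6\qquad(|t|\le\rho_1).
\end{equation}
Consequently the operators $T_j=\big(A(G_t-\tilde G)\big)^jA$ satisfy
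\begin{equation}\label{eq:T}
\|BT_jB\|\le6q^j\quad\text{with}\quad q=\min\big(1/8,\,C(\kappa+R)\big),\qquad\sum_{j\ge0}T_j=(z-G_t)^{-1}.
\end{equation}

Let $\psi$ be the $k$-th eigenfunction of $G$, with sign such that $s=\ip w\psi\ge0$. For small $c_1$, Weyl's inequality shows that the Riesz projections of $G$ and $\tilde G$ for $\mc C$ are $\psi^{\otimes2}$ and $w^{\otimes2}$. The resolvent identity, \eqref{eq:res} and $\|G-\tilde G\|_B\le1/50$ give $1-s^2\le\|w^{\otimes2}-\psi^{\otimes2}\|\le\frac12\cdot\frac{36}{50}$. So $s^2\ge1/2$.

\medskip\noindent\textit{Step 4: Stability of the recursion for $|t|=\rho_0$.}
Put $\xi_i=D_t(\hat G_i-G)D_t$. It is centered and independent of $v_{i+1}$. Hence \eqref{eq:rec} gives, for every $t$,
\begin{equation}\label{eq:mart}
\E v_i=\sum_{j=0}^{b+1-i}T_jw,\qquad v_i-\E v_i=\sum_{j=i}^bT_{j-i}\,\xi_j\,v_{j+1}.
\end{equation}
Let $|t|=\rho_0$, and use \eqref{eq:N} with $D=D_t$. For fixed $v$ and $g$, the variable $\ip{\xi_jv}g$ is an average of $n_j$ i.i.d.\ centered terms. Each is formed from the product $\ip{DX}g\ip{DX'}{\bar v}$ and the same product with $X$ and $X'$ exchanged. So each has $\psi_1$-norm at most $CN(v)N(g)$. For $1\le a\le H$ and any set $\mc G$ of at most $C2^a$ functions, we get from $n_j\ge cH$ that
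\begin{equation}\label{eq:bern}
\E|\ip{\xi_jv}g|^2\le\frac{CN(v)^2N(g)^2}{n_j},\qquad\E\max_{g\in\mc G}|\ip{\xi_jv}g|\le CN(v)\max_{g\in\mc G}N(g)\sqrt{\frac a{n_j}}.
\end{equation}
Let $T$ be a bounded operator. Apply the first bound to $g=T^*\Sigma^{1/2}e$, and sum over $e$ in an orthonormal basis. This gives
\[
\E N(T\xi_jv)^2\le\frac C{n_j}\,\|\Sigma^{1/2}T^*\Sigma^{1/2}\|_{\HS}^2\,N(v)^2\le\frac{Cb}n\,\|BTB\|^2\,\|\Sigma_B\|_{\HS}^2\,N(v)^2 .
\]
Here we used that, with $M=BTB$, the first squared norm equals $\tr(M\Sigma_BM^*\Sigma_B)\le\|M\|^2\|\Sigma_B\|_{\HS}^2$.

Since $2\rho_0^4<1$, we have $\|D^*D\|_{\HS}^2=\sum_j\rho_0^{4j}\operatorname{rank}E_j\le C2^{H+u}$. By \eqref{eq:Sigma}, \eqref{eq:bu} and \eqref{eq:e2},
\[
\frac bn\,\|\Sigma_B\|_{\HS}^2\le\frac{Cb}n\Big(\frac{\nu^2}\ell+\zeta2^H\Big)\le CR^2 .
\]
Further, $N(\E v_i)\le C\sqrt\nu\,\|B\,\E v_i\|\le C\sqrt{\nu/\delta}$ by \eqref{eq:T}. Let $\bar N=\max_i(\E N(v_i)^2)^{1/2}$, which is finite. Minkowski's inequality in \eqref{eq:mart} gives $\bar N\le C\sqrt{\nu/\delta}+CR\,\bar N$. For small $c_1$ we conclude that
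\begin{equation}\label{eq:stable}
\bar N\le C\sqrt{\nu/\delta}.
\end{equation}

\medskip\noindent\textit{Step 5: The error at each resolution level.}
For $b\le a\le H$ put $\omega_a=(2^{-a\gamma}/\lambda)^{1/2}$. By \eqref{eq:bu} and $2^{-H\gamma}\le C\lambda$,
\begin{equation}\label{eq:omega}
\omega_a\asymp2^{b/2}\,2^{-\gamma(a-b)/2}\le2^{a/2},\qquad1+\omega_a\le C2^{\gamma(H-a)/2}.
\end{equation}
Let $\mc X_a$ consist of $r+1$ equally spaced interior points of each cell of length $2^{-a}$. Then $\|y\|_\infty\le C\max_{x\in\mc X_a}|y(x)|$ for $y\in V_a$. Define the sets of test functions
\[
\mc F_b=\{\Pi_b(x,\cdot):x\in\mc X_b\}\cup\{2^{b/2}w\},\qquad\mc F_a=\{Q_a(x,\cdot):x\in\mc X_a\}\quad(a>b).
\]
For $f\in\mc F_b$ put $F(t)=\ip{y_0(t)}f$ and $g=f$. For $f\in\mc F_a$ with $a>b$ put $F(t)=\ip{y_1(t)}f$ and $g=\bar z^{-1}G_t^*f$. In both cases
\begin{equation}\label{eq:g}
\|B^{-1}g\|\le C\omega_a\,\delta^{-1/2}\qquad(z\in\mc C,\ |t|\le\rho_1).
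\end{equation}
For $a=b$ this holds because $\|f\|\le C2^{b/2}$. For $a>b$ we have $\int|f|\le C$ and, by \eqref{eq:approx}, $\ip{\Gamma f}f\le C2^{-a\gamma}$. So \eqref{eq:B} and \eqref{eq:Gt} give
\[
\|B^{-1}G_t^*f\|\le\|B^{-1}\Gamma f\|+\delta^{-1/2}\|(G_t^*-\Gamma)f\|\le C\delta^{-1/2}\big(\sqrt\lambda\,2^{-a\gamma/2}+\delta R\big).
\]
As $\delta R\le\min(\lambda,2^{-a\gamma})$ and $|z|\ge c\lambda$, this proves \eqref{eq:g}.

Let $v^\star(t)=(z-G_t)^{-1}w$. We have $\E F(t)=\cint\ip{\E v_1}g\,\mathrm dz$, and we compare this with
\[
F^\star(t)=\cint\ip{v^\star(t)}g\,\mathrm dz .
\]
The function $F^\star$ is holomorphic on $|t|\le\rho_1$. In both cases $F^\star(1)=s\ip\psi f$, because $z^{-1}G(z-G)^{-1}=(z-G)^{-1}-z^{-1}$ and $0$ lies outside $\mc C$. We claim that
\begin{equation}\label{eq:levels}
\sum_{a=b}^H\E\max_{f\in\mc F_a}\big|\mc T_{m_a}F-s\ip\psi f\big|\le C(\kappa+R).
\end{equation}
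To prove this, split the difference as
\[
\big(\mc T_{m_a}F^\star-F^\star(1)\big)+\mc T_{m_a}(\E F-F^\star)+\mc T_{m_a}(F-\E F).
\]
For $\Phi$ holomorphic on $|t|\le\rho_1$, Cauchy's formula for the coefficients gives
\begin{gather*}
|\mc T_m\Phi-\Phi(1)|\le C\rho_1^{-m}\max_{|t|=\rho_1}|\Phi(t)-\Phi(1)|,\qquad|\mc T_m\Phi|\le C\max_{|t|=\rho_1}|\Phi(t)|,\\
|\mc T_m\Phi|\le C\rho_0^{-m}\int_0^1|\Phi(\rho_0e^{2\pi\mathrm ix})|\,\mathrm dx .
\end{gather*}
We apply these three bounds to the three terms in turn. Recall that $\mc C$ has length $\pi\delta$.

\smallskip
\textit{(a) Smoothing bias.} Let $|t|=\rho_1$. By the resolvent identity, \eqref{eq:Gt} and \eqref{eq:res},
\[
\|B(v^\star(t)-v^\star(1))\|\le CR\,2^{-\gamma u}\delta^{-1/2}.
\]
For $a>b$ the dependence of $g$ on $t$ adds to the integrand the term $z^{-1}\ip{(G_t-G)v^\star(1)}f$. It is bounded by $CR\,2^{-\gamma u}/\lambda$, since $\|v^\star(1)\|\le6/\delta$. With \eqref{eq:g} we get $|F^\star(t)-F^\star(1)|\le C(1+\omega_a)R\,2^{-\gamma u}$. By the choice of $m_a$, $\rho_1^{-m_a}2^{-\gamma u}\le2^{-9\gamma(H-a)/16}$. So by \eqref{eq:omega} the first term is at most $CR\,2^{-\gamma(H-a)/16}$, and its sum over $a$ is at most $CR$.

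\smallskip
\textit{(b) Remainder of the Neumann series.} By \eqref{eq:T}, \eqref{eq:mart} and \eqref{eq:g}, $|\E F(t)-F^\star(t)|\le C\omega_aq^{b+1}$ for $|t|=\rho_1$. The sum over $a$ is at most $C2^{b/2}8^{-b}q\le C(\kappa+R)$.

\smallskip
\textit{(c) Random error.} Let $|t|=\rho_0$. By \eqref{eq:Sigma}, \eqref{eq:T} and \eqref{eq:g}, $N(T_{j-1}^*g)\le C8^{-j}\omega_a\sqrt{\nu/\delta}$. In \eqref{eq:mart} we apply \eqref{eq:bern} conditionally on $v_{j+1}$, and then \eqref{eq:stable}. Since $n_j\ge cn2^{-j}$,
\[
\delta\;\E\max_{f\in\mc F_a}|\ip{v_1-\E v_1}g|\le C\nu\omega_a\sum_{j=1}^b8^{-j}\sqrt{\frac{2^ja}n}\le C\nu\omega_a\sqrt{\frac an}.
\]
For $a>b$ the integrand of $F-\E F$ has the additional term $z^{-1}\ip{\xi_0v_1}f$. Here $N(f)^2\le C(2^{-a\gamma}+2^a/p)$ by \eqref{eq:N}. Using \eqref{eq:bern} and \eqref{eq:stable}, and then $\delta\le\lambda$ and $1\le\nu\le\zeta p\lambda$, we find
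\[
\delta\;\E\max_{f\in\mc F_a}|z^{-1}\ip{\xi_0v_1}f|\le C\,\frac{\sqrt{\nu\delta}}\lambda\Big(2^{-a\gamma/2}+\sqrt{\frac{2^a}p}\Big)\sqrt{\frac an}\le C\big(\nu\omega_a+\sqrt{\zeta2^a}\big)\sqrt{\frac an}.
\]
By \eqref{eq:e2}, $\sqrt{\zeta2^aa/n}\le CR\,2^{-(H-a)/2}$. Integration over $z$ and $t$ therefore gives
\[
\E\max_{f\in\mc F_a}|\mc T_{m_a}(F-\E F)|\le C\rho_0^{-m_a}\Big(\nu\omega_a\sqrt{a/n}+R\,2^{-(H-a)/2}\Big).
\]
By \eqref{eq:omega} and \eqref{eq:e2}, the sum over the levels with $m_a=0$ is at most $C\nu\sqrt{b2^b/n}+CR\le CR$. If $m_a>0$, then $\rho_0^{-m_a}\le C2^{9(H-a)/20-3u/5}$. Moreover $\nu\omega_a\le C2^{u/2}\sqrt{\zeta2^a}$ by \eqref{eq:bu} and \eqref{eq:omega}. Such a level thus contributes at most
\[
CR\;2^{9(H-a)/20-3u/5}\;2^{u/2-(H-a)/2}\le CR\,2^{-(H-a)/20}.
\]
This is summable, and \eqref{eq:levels} is proved.

\medskip\noindent\textit{Step 6: Conclusion.}
By the choice of the test functions, \eqref{eq:levels} implies
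\[
\E\|\hat y-s\,\Pi_H\psi\|_\infty+2^{b/2}\,\E|\hat s-s^2|\le C(\kappa+R).
\]
Choose the sign of $\phi_k$ so that $\ip\psi{\phi_k}\ge0$. Theorem~\ref{thm:pert} with \eqref{eq:G}, and the eigen-equation with \eqref{eq:approx}, give
\[
\|\psi-\phi_k\|_\infty\le\frac{Cp^{-\gamma}}{\delta\,\lambda^{1/(2\gamma+2)}}\le CR,\qquad\|\Pi_H\phi_k-\phi_k\|_\infty\le\frac{C2^{-H\gamma}}\lambda\le CR .
\]
Hence $\|\Pi_H\psi-\phi_k\|_\infty\le CR$, and $\|\Pi_H\psi\|_\infty\le\sqrt{\Lambda(\lambda)}+CR\le C2^{b/2}$. The function $x\mapsto\max(x,1/4)^{-1/2}$ is bounded by $2$, is $4$-Lipschitz, and equals $1/s$ at $s^2$. Therefore
\[
\|\hat\phi_{k;n,p}-\phi_k\|_\infty\le2\|\hat y-s\,\Pi_H\psi\|_\infty+C2^{b/2}|\hat s-s^2|+CR .
\]
Since $R\le R(\delta^*)$, taking expectations gives \eqref{eq:goal}, and with it the first claim of the theorem. As $R(\delta)$ decreases in $\delta$, this claim and Theorem~\ref{thm:lower} yield \eqref{eq:minimax}.\qed

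\begin{thebibliography}{99}\small

\bibitem[Bach(2013)]{Bach} F. Bach. Sharp analysis of low-rank kernel matrix approximations. \emph{Conference on Learning Theory}, 2013.

\bibitem[Belhakem et al.(2025)]{Bel} R. Belhakem, F. Picard, V. Rivoirard and A. Roche. Minimax estimation of functional principal components from noisy discretized functional data. \emph{Scand. J. Statist.}, 2025.

\bibitem[Berger and Holzmann(2024)]{BH} M. Berger and H. Holzmann. Optimal rates for estimating the covariance kernel from synchronously sampled functional data. Preprint, 2024.

\bibitem[Bourarach et al.(2026)]{BPRR} N. Bourarach, F. Picard, V. Rivoirard and A. Roche. Minimax estimation of functional principal components from noisy discretized functional data: the case of smooth processes. arXiv:2605.06417, 2026.

\bibitem[Chang and Kuchibhotla(2026)]{CK} W. Chang and A. K. Kuchibhotla. Sharp debiasing for smooth functional estimation in Banach spaces. arXiv:2604.01470, 2026.

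\bibitem[Holzmann and Wilk(2026)]{HW} H. Holzmann and K. Wilk. Transferring supremum-norm rates and weak convergence of covariance kernel estimators to functional principal components. arXiv:2607.01931, 2026.

\bibitem[Jirak and Wahl(2023)]{JW} M. Jirak and M. Wahl. Relative perturbation bounds with applications to empirical covariance operators. \emph{Adv. Math.}, 2023.

\bibitem[Koltchinskii and Li(2023)]{KLi} V. Koltchinskii and M. Li. Functional estimation in high-dimensional and infinite-dimensional models. arXiv:2310.16129, 2023.

\bibitem[Koltchinskii et al.(2020)]{KLN} V. Koltchinskii, M. L\"offler and R. Nickl. Efficient estimation of linear functionals of principal components. \emph{Ann. Statist.} 48, 2020.

\bibitem[Koltchinskii and Lounici(2017)]{KLo} V. Koltchinskii and K. Lounici. Concentration inequalities and moment bounds for sample covariance operators. \emph{Bernoulli} 23, 2017.

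\bibitem[Li et al.(2021)]{LCPC} G. Li, C. Cai, H. V. Poor and Y. Chen. Minimax estimation of linear functions of eigenvectors in the face of small eigen-gaps. arXiv:2104.03298, 2021.

\bibitem[Li and Hsing(2010)]{LH} Y. Li and T. Hsing. Uniform convergence rates for nonparametric regression and principal component analysis in functional/longitudinal data. \emph{Ann. Statist.} 38, 2010.

\bibitem[Robins et al.(2008)]{RLTV} J. Robins, L. Li, E. Tchetgen and A. van der Vaart. Higher order influence functions and minimax estimation of nonlinear functionals. arXiv:0805.3040, 2008.

\bibitem[Tsybakov(2009)]{Tsy} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem[Vershynin(2018)]{Ver} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, first edition, 2018.

\bibitem[Wahl(2019)]{Wahl} M. Wahl. On the perturbation series for eigenvalues and eigenprojections. arXiv:1910.08460, 2019.

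\bibitem[Yan and Yao(2026)]{YY} S. Yan and F. Yao. Functional principal component analysis: minimax optimality from sparse to dense designs and beyond. arXiv:2611.24228, 2026.

\bibitem[Zhou et al.(2025)]{ZWY} H. Zhou, D. Wei and F. Yao. Theory of functional principal component analysis for discretely observed data. \emph{Ann. Statist.}, 2025. arXiv:2209.08768.

\end{thebibliography}

\end{document}
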